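\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,mathtools,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\lamI}{\texorpdfstring{\ensuremath{\lambda\mathsf{I}}}{lambda-I}}
\newcommand{\LamI}{\Lambda_{\mathsf I}}
\newcommand{\Res}{\Delta_{\mathsf I}}
\newcommand{\Bags}{\Delta_{\mathsf I}^{!}}
\newcommand{\Appset}{\mathcal A}
\newcommand{\App}{\mathrm{App}}
\newcommand{\OT}{\mathrm{OT}}
\newcommand{\TE}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
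\newcommand{\Nat}{\mathbb N}
\newcommand{\fv}{\mathrm{fv}}
\newcommand{\nf}{\mathrm{nf}}
\newcommand{\size}{\mathsf{size}}
\newcommand{\eqdef}{\coloneqq}
\newcommand{\redd}{\twoheadrightarrow}
\newcommand{\rred}{\to_{\mathsf r}}
\newcommand{\ms}[2]{\{#1/#2\}}
\newcommand{\rs}[2]{\langle #1/#2\rangle}
\newcommand{\bagof}[1]{\lfloor #1\rfloor}

\begin{document}

\title[Ohana trees and Taylor expansion]
  {Ohana trees and Taylor expansion:\\
   A short proof of the Commutation Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cerda, Manzonetto and Saurin associate with every \lamI-term an Ohana tree,
which refines its B\"ohm tree by recording free variables, and a Taylor
expansion with memory. Their Commutation Theorem says that normalizing the
expansion of a term produces the expansion of its tree.

We give a shorter, self-contained proof. It rests on the observation that a
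resource approximant with fewer than $d$ applications normalizes into the
expansion of the first $d$ levels of the tree. This closes a cycle of three
inclusions. The argument needs neither confluence nor standardization of
$\beta$-reduction, and it never takes a join of approximants. The Continuous
Approximation Theorem and the compatibility of Ohana tree equality follow as
corollaries.
\end{abstract}

\maketitle
\tableofcontents


\section{Introduction}

A $\lambda$-term can be approximated by the finite pieces of its B\"ohm
tree~\cite{Bar84}, or by the linear programs that make up its Taylor
expansion. Ehrhard and Regnier~\cite{ER06,ER08} showed that the two methods
agree: the Taylor expansion of a term normalizes to the Taylor expansion of
its B\"ohm tree.

In Church's \lamI-calculus~\cite{Chu41} reduction never loses a free variable,
but the passage to the B\"ohm tree may. For example, put
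\[
  G \eqdef \lambda vz.f(vvz), \qquad\text{so that}\qquad
  GGl \redd_\beta f(GGl) \redd_\beta f(f(GGl)) \redd_\beta \cdots.
\]
Every reduct of $GGl$ contains $l$, while the tree $f(f(\cdots))$ does not.
Cerda, Manzonetto and Saurin~\cite{CMS25} remedy this with the \emph{Ohana
tree} $\OT(M)$, in which each subtree is labelled by the free variables of the
term it comes from. They also define a Taylor expansion $\TE$ carrying the
same kind of labels. Their main result is the Commutation Theorem:
\[
  \nf(\TE(M)) = \TE(\OT(M)) \qquad\text{for every \lamI-term $M$.}
\]
The right-hand side is the union of the sets $\TE(A)$, where $A$ ranges over
the set $\App(M)$ of finite approximants of all $\beta$-reducts of $M$.
We prove this statement from the definitions, including the existence and
uniqueness of the normal forms on the left.

\paragraph*{Commutation by a cycle of inclusions}
Write $\OT_d(M)$ for the Ohana tree of $M$ cut at depth $d$. Our proof of
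Theorem~\ref{thm:commutation} is the cycle
\begin{equation}\label{eq:cycle}
  \nf(\TE(M))
  \ \subseteq\ \bigcup_{d\in\Nat}\TE(\OT_d(M))
  \ \subseteq\ \bigcup_{A\in\App(M)}\TE(A)
  \ \subseteq\ \nf(\TE(M)).
\end{equation}
For the first inclusion we show that if $s\in\TE(M)$ has fewer than $d$
applications, then its normal form lies in $\TE(\OT_d(M))$. This is an
induction with two cases (Lemma~\ref{lem:depth}). The second inclusion holds
because $\OT_d(M)$ is an approximant of $M$, and the third because
$\nf(\TE(-))$ is invariant under $\beta$-reduction. Both
Lemma~\ref{lem:depth} and this invariance come from computing the expansion of
a single redex (Lemma~\ref{lem:redex}).

Four parts of the original development are thereby avoided.
\begin{enumerate}
\item In \cite[\S5.1]{CMS25}, an approximant is found for each element of a
  bag, and these approximants are then joined. This requires $\App(M)$ to be
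  directed, which rests on the Church--Rosser theorem. Here one truncation,
  chosen in advance, serves all the elements.
\item The same section has two simulation lemmas, one from resource reductions
  to $\beta$-reductions and one in the other direction. Both follow the copies
  of an arbitrary redex through a resource term. We only follow a head redex,
  which has exactly one copy.
\item In \cite[\S4]{CMS25}, uniqueness of normal forms comes from a
  commutation formula for resource substitutions and a series of lemmas
  leading to strong confluence. We compare two nested redexes directly
  (Proposition~\ref{prop:nf}). Strong confluence is not needed, and we do not
  prove it.
\item The link between $\App(M)$ and the tree $\OT(M)$ is a separate theorem
  in \cite[\S3.2]{CMS25}. Since both occur in~\eqref{eq:cycle}, it becomes a
  consequence of commutation (Corollary~\ref{cor:equalities}).
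\end{enumerate}
The only outside results we use are Newman's lemma and the well-foundedness of
the multiset order on $\Nat$.

\paragraph*{Related works}
For the ordinary $\lambda$-calculus, the first proof went through an abstract
machine~\cite{ER06}. The proof in~\cite{CMS25} is modelled on that of
Barbarossa and Manzonetto~\cite{BM20}. Commutation has also been established
for infinitary terms~\cite{CV23}, for a general process calculus~\cite{DM24}
and for the distant bang calculus~\cite{CCK26}.

The closest argument to ours, and the simplest earlier one we know, is due to
Olimpieri and Vaux Auclair~\cite{OV22}, building on~\cite{Vau19}. It is noted
in~\cite{CMS25} that it could be adapted to Ohana trees. They define a
hereditary head reduction operator on both calculi, prove that it commutes
with Taylor expansion, and identify the limit of its iterates on each side.
We keep their idea of following head reduction, but Lemma~\ref{lem:depth}
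replaces the two operators, their commutation and the limit argument. Their
B\"ohm trees are moreover defined by that one strategy, whereas the statement
above involves all $\beta$-reducts.

Most of our ingredients are known. Induction on the number of applications is
the usual way to bound head reduction and to prove approximation theorems with
non-idempotent intersection types~\cite{dC18,BMR18}. Its analogue for resource
terms characterizes head normalization~\cite{Oli20,CV23}, and
Lemma~\ref{lem:depth} extends that argument from the root to all depths.
Finite-depth trees appear in the probabilistic commutation theorem
of~\cite{DL19}. Substitution as a sum over bijections goes back
to~\cite{ER08}. Lemma~\ref{lem:redex} is the version with memory, already used
in~\cite{CMS25}, of a standard identity, and we prove it by viewing
substitution as a homomorphism, as in~\cite{Vau19}. The compatibility argument
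in Lemma~\ref{lem:theory} and the bags $\bagof A$ of
Section~\ref{ssec:theory} are taken from \cite[\S5.2]{CMS25}.


\section{Preliminaries}

We fix our notation for the \lamI-calculus, following~\cite{Bar84}, and recall
the trees and approximants of~\cite{CMS25}.

\subsection{The \lamI-calculus}

The letters $W,X,Y,Z$ denote finite sets of variables. All syntax is taken up
to $\alpha$-conversion, with bound variables chosen distinct from each other
and from the free ones. A $\lambda$-term is a \emph{\lamI-term} if
$x\in\fv(P)$ for each of its subterms $\lambda x.P$. We write $\LamI$ for the
set of \lamI-terms, and $\LamI(X)$ for the set of those $M$ with $\fv(M)=X$.
We call $X$ the \emph{sort} of $M$, and we use the same word for the other
families indexed by $X$ below. Define
\[
  W\ms Yx \eqdef
  \begin{cases}
    (W-\{x\})\cup Y, & \text{if } x\in W,\\
    W, & \text{otherwise.}
  \end{cases}
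\]
If $P\in\LamI(X)$ and $Q\in\LamI(Y)$ then $P[Q/x]\in\LamI(X\ms Yx)$. Hence
$\beta$-reduction preserves each set $\LamI(X)$.

A term is either a \emph{head normal form} $\lambda\vec x.yM_1\cdots M_k$, or
it admits exactly one \emph{head step}
\[
  \lambda\vec x.(\lambda y.P)QM_1\cdots M_k
  \ \to_h\ \lambda\vec x.P[Q/y]M_1\cdots M_k .
\]
Double-headed arrows denote reflexive and transitive closures.
A \emph{\lamI-theory} is an equivalence on $\LamI$ that contains $\to_\beta$
and is compatible with application, and with abstraction of a variable that is
free on both sides.

\subsection{Ohana trees and their approximants}

\begin{defi}\label{def:app}\mbox{}
\begin{enumerate}[(i)]
\item The sets $\Appset(X)$ of \emph{approximants} are generated by two
  clauses. First, $\bot_X\in\Appset(X)$. Second, if $A_i\in\Appset(X_i)$ for
  $1\le i\le k$ and the variables $\vec x$ belong to
  $Z\eqdef\{y\}\cup X_1\cup\dots\cup X_k$, then
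  $\lambda\vec x.yA_1\cdots A_k\in\Appset(Z-\{\vec x\})$.
\item The partial order $\sqsubseteq$ on each $\Appset(X)$ is defined
  inductively: $\bot_X\sqsubseteq A$ for all $A\in\Appset(X)$, and
  $\lambda\vec x.yA_1\cdots A_k\sqsubseteq\lambda\vec x.yB_1\cdots B_k$
  when $A_i\sqsubseteq B_i$ for all $i$.
\item For $M\in\LamI(X)$, the \emph{direct approximant}
  $\omega(M)\in\Appset(X)$ is
  $\lambda\vec x.y\,\omega(M_1)\cdots\omega(M_k)$ if
  $M=\lambda\vec x.yM_1\cdots M_k$, and $\bot_X$ otherwise. We put
  \[
    \App(M)\eqdef\{A\in\Appset(X) \mid
      A\sqsubseteq\omega(N)\text{ for some $N$ with }M\redd_\beta N\}.
  \]
\end{enumerate}
\end{defi}

\begin{defi}\label{def:OT}
Let $M\in\LamI(X)$.
\begin{enumerate}[(i)]
\item The \emph{Ohana tree} $\OT(M)$ is defined by coinduction. If
  $M\redd_h\lambda\vec x.yM_1\cdots M_k$, it has the root $\lambda\vec x.y$
  and the subtrees $\OT(M_1),\dots,\OT(M_k)$, the $i$-th edge being labelled
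  by $\fv(M_i)$. If the head reduction of $M$ is infinite, it is the leaf
  $\bot_X$.
\item Its \emph{truncations} $\OT_d(M)\in\Appset(X)$, for $d\in\Nat$, are
  \[
    \OT_d(M)\eqdef
    \begin{cases}
      \lambda\vec x.y\,\OT_{d-1}(M_1)\cdots\OT_{d-1}(M_k),
        & \text{if $d>0$ and } M\redd_h\lambda\vec x.yM_1\cdots M_k,\\
      \bot_X, & \text{otherwise.}
    \end{cases}
  \]
\end{enumerate}
\end{defi}

The label of an edge can be read off a truncation, as the sort of the
approximant below that edge. Thus $\OT(M)=\OT(N)$ means that
$\OT_d(M)=\OT_d(N)$ for all $d$. Since head reduction is deterministic and
preserves sorts,
\begin{equation}\label{eq:head}
  M\to_h M' \quad\text{implies}\quad \OT_d(M)=\OT_d(M').
\end{equation}

\begin{exa}
For the term of the introduction, $\OT_d(GGl)=f^d(\bot_{\{f,l\}})$.
For $\Omega\eqdef(\lambda x.xx)(\lambda x.xx)$, we have
$\OT_d(\Omega y)=\bot_{\{y\}}$ for all $d$.
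\end{exa}


\section{The resource calculus with memory}

We present the calculus of \cite[\S4]{CMS25} with a label on every bag, so
that empty bags need no separate treatment. We then show that normal forms
exist and are unique.

\subsection{Resource terms and their reduction}

\begin{defi}\label{def:res}
The sets $\Res(X)$ of \emph{resource terms} and $\Bags(X)$ of \emph{bags} are
generated by the rules
\begin{gather*}
  \frac{}{x\in\Res(\{x\})}\qquad
  \frac{s\in\Res(X)\quad x\in X}{\lambda x.s\in\Res(X-\{x\})}\qquad
  \frac{s\in\Res(X)\quad \bar t\in\Bags(Y)}{s\bar t\in\Res(X\cup Y)}\\[1ex]
  \frac{t_1,\dots,t_n\in\Res(X)\quad n\ge0}{[t_1,\dots,t_n]_X\in\Bags(X)}
\end{gather*}
where $[t_1,\dots,t_n]_X$ is a multiset with the \emph{label} $X$.
We write $\size(s)$ for the number of applications in $s$, including those
inside bags.
\end{defi}

An occurrence of a variable outside the labels is called \emph{linear}.
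Abstractions bind occurrences of both kinds, so the sort of a term is its set
of free variables. To speak of occurrences we list the elements of each bag in
some order; the sums defined below do not depend on it.

A \emph{sum} of sort $X$ is a finite formal sum of elements of $\Res(X)$,
repetitions allowed. The empty sum is $\mathbf 0_X$, and $|\mathbf s|$ is the
set of summands of $\mathbf s$. The constructors extend to sums by
multilinearity, a bag being linear in each of its elements.

\begin{defi}\label{def:red}
Let $s\in\Res(X)$.
\begin{enumerate}[(i)]
\item To \emph{graft} terms of sort $Y$ on $x$ in $s$ is to replace every
  label $W$ of $s$ by $W\ms Yx$, and every free linear occurrence of $x$ by a
  term of $\Res(Y)$. Different occurrences may receive different terms.
\item Let $\bar u=[u_1,\dots,u_n]_Y$. A \emph{matching} of the \emph{redex}
  $(\lambda x.s)\bar u$ is a bijection $\sigma$ from the free linear
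  occurrences of $x$ in $s$ to $\{1,\dots,n\}$. Let $s^\sigma$ be the result
  of grafting $u_{\sigma(o)}$ at each occurrence $o$, and put
  \[
    s\rs{\bar u}x\eqdef\sum_\sigma s^\sigma .
  \]
  This sum is empty when there is no matching.
\item A step of \emph{resource reduction} $\rred$ on a sum replaces one redex
  $(\lambda x.s)\bar u$, anywhere in one summand, by $s\rs{\bar u}x$.
  A term or sum without redexes is \emph{normal}.
\end{enumerate}
\end{defi}

By induction on $s$, grafting sends $\Res(X)$ into $\Res(X\ms Yx)$. In a redex
we have $x\in X$, so $X\ms Yx$ is also the sort of the redex. Reduction
therefore preserves sorts, and is well defined in bags and under abstractions.

\begin{exa}
Labels record the free variables of arguments that are never used:
\[
  (\lambda vz.f[\,]_{\{v,z\}})\,[\,]_{\{f\}}\,[\,]_{\{l\}}
  \ \rred\ (\lambda z.f[\,]_{\{f,z\}})\,[\,]_{\{l\}}
  \ \rred\ f[\,]_{\{f,l\}} .
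\]
\end{exa}

\begin{rem}
This is the calculus of~\cite{CMS25}, with three differences of presentation.
\begin{enumerate}[(i)]
\item There, only the empty bag is labelled, and it is written $1_X$. The
  label of a non-empty bag adds nothing, as it is the sort of any element.
\item There, $s\rs{\bar u}x$ is defined recursively, by splitting $\bar u$ at
  every application and in every bag. Unfolding the recursion gives a sum over
  all ways of distributing $u_1,\dots,u_n$ among the leaves of $s$.
  A distribution contributes zero unless each leaf $x$ receives exactly one
  element and the other leaves receive none. The remaining distributions are
  the matchings $\sigma$, and each contributes $s^\sigma$.
\item There, one step may reduce several summands. This changes neither the
  reflexive and transitive closure nor the normal forms.
\end{enumerate}
\end{rem}

\subsection{Normal forms}

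We use Newman's lemma~\cite{Ter03}: if a relation is terminating and any two
one-step reducts of an element have a common reduct, then every element has
exactly one normal form.

\begin{prop}\label{prop:nf}
The reduction $\rred$ is terminating, and every sum $\mathbf s$ has exactly
one normal form, written $\nf(\mathbf s)$.
\end{prop}

\begin{proof}
A step replaces a summand by finitely many summands with one application
fewer. The multiset of the sizes of the summands decreases, so $\rred$
terminates.

It remains to join two distinct steps. Steps in different summands commute,
and so do steps at disjoint redexes of one summand. As reduction is closed
under contexts, we are left with a redex $R=(\lambda x.s)\bar u$ that properly
contains a redex $R'=(\lambda y.t)\bar v$. Let $Y$ and $Z$ be the labels of
$\bar u$ and $\bar v$.
\begin{itemize}
\item Suppose that $R'$ lies in the element $u_i$ of $\bar u$, and that
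  contracting it gives $u_i\rred\mathbf u$. Each $s^\sigma$ contains this
  element exactly once. Reducing it there, for every $\sigma$, yields the sum
  of the terms $s^\sigma$ with $u'$ in place of $u_i$, over all $\sigma$ and
  all summands $u'$ of $\mathbf u$. Contracting $R'$ first, and then the outer
  redex of each summand, yields the same sum, because the label $Y$ does not
  change.

\item Suppose that $R'$ lies in $s$. Since $y\notin Y$, grafting along a
  matching $\sigma$ of $R$ neither adds nor removes linear occurrences of $y$,
  and it acts on $\bar v$ element by element. So $R'$ becomes a redex with the
  same matchings, whose bag has the label $Z'\eqdef Z\ms Yx$. Likewise,
  grafting along a matching $\tau$ of $R'$ neither copies nor erases linear
  occurrences of $x$, so $R$ becomes a redex with the same matchings.

  Contracting both redexes, in either order, thus gives a sum indexed by the
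  pairs $(\sigma,\tau)$. The two terms with a given index have the same
  subterms grafted at the same occurrences, so only their labels could differ.
  Labels inside the elements of $\bar u$ are unchanged in both, since they do
  not contain $y$. A label $W$ in $t$ becomes one or the other side of
  \[
    W\ms Yx\ms{Z'}y \;=\; W\ms Zy\ms Yx .
  \]
  This equality holds because both sides preserve unions in $W$, send $\{x\}$
  to $Y$ and $\{y\}$ to $Z'$, and fix the other singletons. Every other
  surviving label $W$ of $s$ becomes $W\ms Yx$ in both terms.
  \qedhere
\end{itemize}
\end{proof}

By uniqueness, $\nf$ is additive and invariant under reduction.


\section{Taylor expansion and Ohana trees}

We now define the Taylor expansion with memory, prove the Commutation Theorem,
and derive its consequences for the equality of Ohana trees.

\subsection{The Commutation Theorem}

\begin{nota}
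A set $\cS\subseteq\Res(X)$ always comes with its sort $X$, and an equality of
such sets includes the equality of their sorts. This matters only for the
empty sets $\varnothing_X$; in~\cite{CMS25} it is expressed by using pairs
$(X,\cS)$. For $\cS\subseteq\Res(X)$, $\cU\subseteq\Res(Y)$ and $x\in X$ we
put
\begin{align*}
  \lambda x.\cS &\eqdef \{\lambda x.s\mid s\in\cS\}, &
  \cU^! &\eqdef \{[u_1,\dots,u_n]_Y \mid n\ge0,\ u_i\in\cU\},\\
  \cS\,\cU^! &\eqdef \{s\bar u\mid s\in\cS,\ \bar u\in\cU^!\}, &
  \nf(\cS) &\eqdef \textstyle\bigcup_{s\in\cS}|\nf(s)| .
\end{align*}
In reading order, these sets have the sorts $X-\{x\}$, $Y$, $X\cup Y$ and $X$.
Note that $(\varnothing_Y)^!=\{[\,]_Y\}$.
\end{nota}

\begin{defi}
The \emph{Taylor expansion} of a \lamI-term or approximant of sort $X$ is the
subset of $\Res(X)$ given by
\begin{align*}
  \TE(x)&\eqdef\{x\}, & \TE(\lambda x.M)&\eqdef\lambda x.\TE(M),\\
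  \TE(\bot_X)&\eqdef\varnothing_X, & \TE(MN)&\eqdef\TE(M)\,\TE(N)^! .
\end{align*}
The expansion of an Ohana tree is
$\TE(\OT(M))\eqdef\bigcup_{A\in\App(M)}\TE(A)$.
\end{defi}

The last definition is that of~\cite{CMS25}. We do not assume that it depends
only on the tree $\OT(M)$; this is shown by the middle term below.

\begin{thm}[Commutation]\label{thm:commutation}
For every $M\in\LamI$,
\[
  \nf(\TE(M)) \;=\; \bigcup_{d\in\Nat}\TE(\OT_d(M)) \;=\; \TE(\OT(M)).
\]
\end{thm}

The proof uses three lemmas. The first describes the contraction of one redex,
and the other two are deduced from it.

\begin{lem}\label{lem:redex}
If $(\lambda x.P)Q\in\LamI$, then $\TE(P[Q/x])$ is the set of all summands of
the sums $s\rs{\bar u}x$ with $s\in\TE(P)$ and $\bar u\in\TE(Q)^!$.
\end{lem}

\begin{proof}
Let $Y\eqdef\fv(Q)$. For $\cS\subseteq\Res(X)$, let
$\cS^*\subseteq\Res(X\ms Yx)$ consist of all results of grafting elements of
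$\TE(Q)$ on $x$ in an element of $\cS$. The summands in the statement form the
set $\TE(P)^*$, because the terms used in a graft can be collected in a bag
$\bar u$. The choices made at distinct occurrences are independent, so
\[
  \{x\}^*=\TE(Q),\qquad \{y\}^*=\{y\},\qquad
  (\lambda z.\cS)^*=\lambda z.\cS^*,\qquad
  (\cS\,\cU^!)^*=\cS^*(\cU^*)^!,
\]
for $y\neq x$ and $z\notin Y\cup\{x\}$. In the last equation, if $\cU$ has
sort $W$, the bags on both sides have the label $W\ms Yx$. By induction on
$P$, these equations give $\TE(P)^*=\TE(P[Q/x])$ for every $P\in\LamI$,
whether or not $x$ is free in it.
\end{proof}

\begin{lem}\label{lem:theory}
The relation $\nf(\TE(M))=\nf(\TE(N))$ between \lamI-terms is a \lamI-theory.
In particular, it holds whenever $M\redd_\beta N$.
\end{lem}

\begin{proof}
We have $\nf(\lambda x.s)=\lambda x.\nf(s)$, and $s[u_1,\dots,u_n]_Y$ reduces
to $\nf(s)[\nf(u_1),\dots,\nf(u_n)]_Y$. Letting $s$ range over $\cS$ and the
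$u_i$ over $\cU$, we get
\[
  \nf(\lambda x.\cS)=\lambda x.\nf(\cS),\qquad
  \nf(\cS\,\cU^!)=\nf\bigl(\nf(\cS)\,\nf(\cU)^!\bigr).
\]
So the relation is an equivalence compatible with abstraction and application.
The elements of $\TE((\lambda x.P)Q)$ are the redexes $(\lambda x.s)\bar u$
with $s\in\TE(P)$ and $\bar u\in\TE(Q)^!$. By Lemma~\ref{lem:redex}, the
relation therefore holds between $(\lambda x.P)Q$ and $P[Q/x]$. By
compatibility it contains $\to_\beta$.
\end{proof}

\begin{lem}[Size bounds depth]\label{lem:depth}
If $M\in\LamI$, $s\in\TE(M)$ and $\size(s)<d$, then
$|\nf(s)|\subseteq\TE(\OT_d(M))$.
\end{lem}

\begin{proof}
By induction on $\size(s)$, for all $M$ and $d$.
\begin{itemize}
\item Case $M=\lambda\vec x.(\lambda y.P)QM_1\cdots M_k$, with $M\to_h M'$.
  Then $s=\lambda\vec x.(\lambda y.p)\bar q\,\bar s_1\cdots\bar s_k$, where
  $p\in\TE(P)$, $\bar q\in\TE(Q)^!$ and $\bar s_i\in\TE(M_i)^!$. Hence
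  \[
    s\ \rred\ \lambda\vec x.\,p\rs{\bar q}y\,\bar s_1\cdots\bar s_k .
  \]
  Each summand on the right is smaller than $s$, and belongs to $\TE(M')$ by
  Lemma~\ref{lem:redex}. The induction hypothesis gives
  $|\nf(s)|\subseteq\TE(\OT_d(M'))$, and we conclude by~\eqref{eq:head}.

\item Case $M=\lambda\vec x.yM_1\cdots M_k$. Then
  $s=\lambda\vec x.y\,\bar s_1\cdots\bar s_k$ with $\bar s_i\in\TE(M_i)^!$.
  Each element $t$ of $\bar s_i$ satisfies $\size(t)<\size(s)\le d-1$, so
  $|\nf(t)|\subseteq\TE(\OT_{d-1}(M_i))$ by the induction hypothesis. The
  label of $\bar s_i$ is $\fv(M_i)$, which is the sort of $\OT_{d-1}(M_i)$.
  Since $\nf(s)$ is obtained by replacing each such $t$ by $\nf(t)$ and
  expanding,
  \[
    |\nf(s)|\ \subseteq\
    \lambda\vec x.\{y\}\,\TE(\OT_{d-1}(M_1))^!\cdots\TE(\OT_{d-1}(M_k))^!
    \ =\ \TE(\OT_d(M)). \qedhere
  \]
\end{itemize}
\end{proof}

The induction never asks whether the head reduction of $M$ terminates. When it
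does not, the lemma says that every element of $\TE(M)$ reduces to
$\mathbf 0_{\fv(M)}$.

\begin{proof}[Proof of Theorem~\ref{thm:commutation}]
The three sets have the sort $\fv(M)$, so it suffices to prove the
inclusions~\eqref{eq:cycle}. The first follows from Lemma~\ref{lem:depth},
taking $d=\size(s)+1$ for each $s\in\TE(M)$.

For the second, we show that $\OT_d(M)\in\App(M)$ for all $M$, by induction on
$d$. If $\OT_d(M)=\bot_{\fv(M)}$, it lies below $\omega(M)$. Otherwise $d>0$
and $M\redd_h\lambda\vec x.yM_1\cdots M_k$. The induction hypothesis provides
reductions $M_i\redd_\beta N_i$ with $\OT_{d-1}(M_i)\sqsubseteq\omega(N_i)$.
Then $M$ reduces to $N\eqdef\lambda\vec x.yN_1\cdots N_k$, and
$\OT_d(M)\sqsubseteq\omega(N)$.

For the third, we show by induction on $A$ that if $A\sqsubseteq\omega(N)$,
then every element of $\TE(A)$ is normal and belongs to $\TE(N)$. For
$A=\bot_X$ there is no such element. Otherwise
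$A=\lambda\vec x.yA_1\cdots A_k$ and $N=\lambda\vec x.yN_1\cdots N_k$ with
$A_i\sqsubseteq\omega(N_i)$. As $A_i$ and $N_i$ have the same sort, the
induction hypothesis shows that the bags in $\TE(A_i)^!$ have normal elements
and belong to $\TE(N_i)^!$, which proves the claim. Now let $A\in\App(M)$, say
$M\redd_\beta N$ and $A\sqsubseteq\omega(N)$. By the claim and
Lemma~\ref{lem:theory},
\[
  \TE(A)\ \subseteq\ \nf(\TE(N))\ =\ \nf(\TE(M)). \qedhere
\]
\end{proof}

\subsection{The equality of Ohana trees}\label{ssec:theory}

We recover the two corollaries drawn in \cite[\S5.2]{CMS25}. We also recover
the Continuous Approximation Theorem of that paper, according to which
$\OT(M)\mapsto\App(M)$ is a well-defined bijection. It is the equivalence of
(i) and (iii) below.

\begin{cor}\label{cor:equalities}
For $M,N\in\LamI$, the following are equivalent:
\begin{enumerate}[\upshape(i)]
\item $\OT(M)=\OT(N)$;
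\item $\nf(\TE(M))=\nf(\TE(N))$;
\item $\App(M)=\App(N)$.
\end{enumerate}
\end{cor}

\begin{proof}
Associate with each $A\in\Appset(X)$ a bag $\bagof A\in\Bags(X)$ by
\[
  \bagof{\bot_X}\eqdef[\,]_X,\qquad
  \bagof{\lambda\vec x.yA_1\cdots A_k}\eqdef
    [\lambda\vec x.y\bagof{A_1}\cdots\bagof{A_k}]_X .
\]
Then $\bagof A\in\TE(B)^!$ if and only if $A\sqsubseteq B$, by induction on
$A$. Indeed, for $A=\bot_X$ both conditions say that $B$ has sort $X$.
Otherwise each says that $B=\lambda\vec x.yB_1\cdots B_k$ and that the same
condition holds for every pair $A_i,B_i$.

Since $\bagof A$ has at most one element, it belongs to $(\bigcup_j\cS_j)^!$,
for a non-empty family of sets of one sort, exactly when it belongs to some
$\cS_j^!$. Moreover $\App(M)$ is downward closed. So
Theorem~\ref{thm:commutation} gives
\begin{equation}\label{eq:app}
  \bagof A\in\nf(\TE(M))^!
  \iff \exists d.\ A\sqsubseteq\OT_d(M)
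  \iff A\in\App(M).
\end{equation}

Now (i) implies (ii) by Theorem~\ref{thm:commutation}, and (ii) implies (iii)
by~\eqref{eq:app}. Assume (iii) and fix $d$. By~\eqref{eq:app},
$\OT_d(M)\sqsubseteq\OT_e(N)$ for some $e$. Truncations increase with the
depth, so we may take $e\ge d$. Cutting both sides at depth $d$ gives
$\OT_d(M)\sqsubseteq\OT_d(N)$, and (i) follows by symmetry.
\end{proof}

\begin{cor}
Equality of Ohana trees is a \lamI-theory.
\end{cor}

\begin{proof}
By Corollary~\ref{cor:equalities}, it is the relation of
Lemma~\ref{lem:theory}.
\end{proof}


\section{Conclusions and future work}

Once normal forms are available, the Commutation Theorem reduces to the
computation of one redex and an induction on the number of applications.

\subsection{The full \texorpdfstring{$\lambda$}{lambda}-calculus}

Labels never decide which step is taken or which matchings exist. If one
deletes all labels and sorts, together with the requirement that abstracted
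variables occur, the text above proves the qualitative form of Ehrhard and
Regnier's theorem for B\"ohm trees of arbitrary $\lambda$-terms. Like the
theorem of~\cite{CMS25}, this statement concerns sets of resource terms and
says nothing about coefficients.

\subsection{Multi-types}

In \cite[\S6]{CMS25}, the Commutation Theorem is applied to characterize Ohana
tree equality by a multi-type system. We have not treated this application,
and the system seems to need an adjustment. In the arXiv version we used, the
rule $(\lambda^+)$ forgets the set of variables assigned to the abstracted
variable. In the notation of that paper, put $\alpha\eqdef[\,]_X\multimap\ast$.
From $x:[\alpha]\,;\,x:X\vdash xx:\ast$ one derives
$y:[\alpha]\,;\,y:Y\vdash(\lambda x.xx)y:\ast$ for every $Y$, whereas
$y:[\alpha]\,;\,y:Y\vdash yy:\ast$ requires $Y=X$. Subject reduction thus
fails for the rules as printed. The Commutation Theorem is not affected.
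Labelling every multiset of types, as we did for bags, is a natural candidate
for a repair.

\begin{prob}
For the system with all multisets labelled, can the characterization be proved
by running the induction of Lemma~\ref{lem:depth} on typing derivations,
without resource terms?
\end{prob}


\end{document}
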